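\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{applications}[theorem]{Applications}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\sca}[1]{\left\langle#1\right\rangle}
\DeclareMathOperator{\AlgLat}{AlgLat}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\adj}{adj}

\begin{document}

\title{Perturbations of the Shift and Reflexivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a rank two perturbation of the unilateral shift which is
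quasisimilar to the shift, has its adjoint in the Cowen--Douglas class
$B_1(\bbD)$, and is not reflexive. Thus Cowen--Douglas operators need not be
reflexive, and multiplication by $z$ need not be reflexive on a Hilbert space
of analytic functions on the disc in which the polynomials are dense. The
example can be made to violate von Neumann's inequality at an arbitrarily slow
rate. On the other hand, we prove that analytic finite rank perturbations of
the shift are reflexive when they are expansive, and that every multiplier of a
non-extreme de Branges--Rovnyak space is the strong limit of a sequence of
polynomials.
\end{abstract}

\maketitle

\section*{Introduction}

For a Hilbert space operator $T$, let $\W(T)$ be the closure of the polynomials
in $T$ in the weak operator topology, and let $\AlgLat T$ be the algebra of the
operators that preserve every closed invariant subspace of $T$. The operator is
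\emph{reflexive} when these two algebras coincide. Sarason \cite{Sar66} showed
that the unilateral shift $S$ on $H^2$ is reflexive, and the usual proof has two
steps. The reproducing kernels are eigenvectors of $S^*$, so every member of
$\AlgLat S$ is a multiplication operator. Then every multiplier is approximated
by its Fej\'er means.

The first step works for the operator $M_z$ on any Hilbert space of analytic
functions. Its natural setting is the class $B_n(\Omega)$ of Cowen and Douglas
\cite{CD78}. This consists of the operators $R$ such that $R-\lambda$ is onto
and has an $n$-dimensional kernel for each $\lambda$ in the bounded domain
$\Omega$, and these kernels span the space. So one is led to the following
problem. \emph{Is every Cowen--Douglas operator reflexive? In particular, is
$M_z$ reflexive on every Hilbert space of analytic functions on $\bbD$ in which
the polynomials are dense and on which $M_z$ has spectrum $\overline{\bbD}$?}

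The answer is known to be positive under various additional hypotheses. Shields
\cite{Shi74} treated weighted shifts. Seddighi and Yousefi \cite{SY92} gave
sufficient conditions in $B_n(\Omega)$, and showed that $M_z$ is reflexive when
$\Omega$ is finitely connected and $\sigma(M_z)=\overline\Omega$ is a spectral
set (see also \cite{SHY95}). Spaces of Dirichlet type are covered by the work of
Richter and Sundberg \cite{RS92} and of Podder and Pradhan \cite{PP18}. Also,
Gamal' \cite{Gam18}, extending work of Takahashi \cite{Tak87} on contractions,
proved a theorem which implies that every polynomially bounded operator
quasisimilar to $S$ is reflexive. To our knowledge the general problem has
remained undecided. We show that both questions have a negative answer, even for
operators very close to $S$.

In section 1 we construct an operator $T$ such that $T-S$ has rank two and
arbitrarily small norm. We show that $T$ is quasisimilar to $S$ and that
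$T^*\in B_1(\bbD)$. Given any numbers $\rho_d>1$ tending to infinity, we can
also arrange that $\|p(T)\|\le\rho_d\|p\|_\infty$ for all polynomials $p$ of
degree $d\geq1$.

In section 2 we prove that $T$ is not reflexive (theorem \ref{main}). Hence
polynomial boundedness in the result of Gamal' cannot be replaced by any
unbounded growth condition on the norms $\|p(T)\|/\|p\|_\infty$ in terms of the
degree. The obstruction is a recurrence $w_j\xi_j\xi_{j+1}=1$ which has no
bounded solution, although $\sum 1/w_j<\infty$. This mechanism comes from the
tridiagonal example of Larson and Wogen \cite{LW90}, as analysed in
\cite{ALL91,KLP93} (see also \cite{Pys19}). Our contribution is to produce it by
a finite rank perturbation of the shift, which has no eigenvectors. We place two
copies of the recurrence along sequences that approach the point $1$ from
opposite sides. A polynomial has the same limit along both sequences, while a
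bounded analytic function need not.

Section 3 concerns expansive operators, where the answer is positive. Here the
basic example is the shift on a non-extreme de Branges--Rovnyak space $\cH(b)$.
The polynomials are dense in $\cH(b)$ (see \cite{Sar94}), but the classical
summation methods can diverge \cite{EFKMR16}, so the second step above needs a
different argument. Using duality and a truncation method of Aleksandrov
\cite{Ale81}, we prove that every multiplier is a strong limit of polynomials,
with a universal bound on their multiplier norms (theorem \ref{expansive}).

\medskip

We write $m$ for normalized Lebesgue measure on $\bbT$, and regard $H^2$ as a
subspace of $L^2=L^2(m)$. Multiplication by $f$ is denoted by $M_f$, and
$(u\otimes v)x=\sca{x,v}u$. Two operators are \emph{quasisimilar} if they are
intertwined in both directions by injective operators with dense range. We will
use the fact that $A\in\AlgLat T$ if and only if $\sca{Ax,y}=0$ whenever
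$\sca{p(T)x,y}=0$ for all polynomials $p$.

\section{A rank two perturbation of the shift}

Fix numbers $\rho_d>1$, $d\ge1$, with $\rho_d\to\infty$. For $j\ge1$ pick an
integer $d_j\ge1$ such that $\rho_d\ge8^j$ for $d\ge d_j$. Choose positive
numbers $\gamma_j$ with
\[
 \gamma_j\le 2^{-j}/d_j,\qquad \gamma_{j+1}\le16^{-j}\gamma_j,
\]
and put
\[
 w_j=\begin{cases}4^j,& j\text{ even},\\ 2^j,& j\text{ odd},\end{cases}
 \qquad\qquad t_j=\frac{\gamma_j\gamma_{j+1}}{w_j}.
\]
Then $t_1\le1/128$ and $t_{j+1}\le t_j/4$. We extend these sequences to negative
indices by $\gamma_{-j}=\gamma_j$, $w_{-j}=w_j$ and $t_{-j}=t_j$. In sections 1
and 2, the indices $i,j$ are non-zero integers, \emph{$n$ is a non-zero even
integer and $k$ is an odd integer}.

Set $j'=j+\sgn j$. We call the pair $\{j,j'\}$ the \emph{$j$-th link}, and we
denote its even member by $n(j)$ and its odd member by $k(j)$. Note that
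$\gamma_j\gamma_{j'}=w_jt_j$. Let $\zeta_j\in\bbT$ be the point with argument
$(\sgn j)t_j$, and let
\[
 D_j=\{z\in\overline{\bbD}:|z-\zeta_j|\le t_j^5\}.
\]
The arguments of two distinct points $\zeta_i,\zeta_j$ differ by at least
$\frac34\max\{t_i,t_j\}$. It follows that
\begin{equation}\label{dist}
\begin{aligned}
 |z-z'|&\ge\tfrac12\max\{t_i,t_j\}&&(z\in D_i,\ z'\in D_j,\ i\ne j),\\
 |z-z'|&\le2t_j&&(z\in D_j,\ z'\in D_{j'}).
\end{aligned}
\end{equation}
To each odd index we attach the arc $I_k=D_k\cap\bbT$, and to each even index
the point $a_n=(1-t_n^5)\zeta_n\in D_n$. Let $\theta$ be the Blaschke product
with simple zeros at the points $a_n$.

Define $u_+$ and $u_-$ to be $\theta^2$ times an outer function, where
\[
 |u_\pm(z)|=
 \begin{cases}
  \gamma_k\,m(I_k)^{-1/2},& z\in I_k\text{ and }\pm k>0,\\
  \inf_n|z-\zeta_n|,&\text{elsewhere on }\bbT.
 \end{cases}
\]
These moduli are square integrable. Their logarithms are integrable, because
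$t_k\le\gamma_k\le1$, $m(I_k)$ is comparable to $t_k^5$, and
$\sum t_j\log(1/t_j)<\infty$. Thus $u_\pm\in H^2$. We write $u_j$ for
$u_{\sgn j}$, and introduce the unit vectors
\[
 e_n=\frac{(1-|a_n|^2)^{1/2}}{1-\overline{a_n}z}\in H^2,
 \qquad e_k=\gamma_k^{-1}u_k1_{I_k}\in L^2 .
\]
Observe that $e_n\perp\theta H^2$, and that $\sca{fx,e_n}=f(a_n)\sca{x,e_n}$ for
$f\in H^\infty$ and $x\in H^2$. Finally, put
\[
 r_n=\frac{\gamma_nu_n}{z-a_n}\in\theta H^2 .
\]
The function $r_n$ is large only on the two neighbouring arcs. For $n=n(j)$ and
$k=k(j)$, let
\begin{equation}\label{q}
 q_j=r_n1_{I_k}=\frac{w_jt_j}{z-a_n}\,e_k .
\end{equation}
By \eqref{dist} we have $\frac12w_j|e_k|\le|q_j|\le2w_j|e_k|$. Let $r_n'$ be
equal to $r_n$ off $I_{n-1}\cup I_{n+1}$, and to zero on these arcs. Then
\begin{equation}\label{split}
 r_n=r_n'+\sum_{j:\,n(j)=n}q_j .
\end{equation}

\begin{lemma}\label{basic}
The sum $C_1=\sum_n\|r_n'\|_2$ is finite. Also, for every square summable family
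$(\xi_n)$ there is an $x\in H^2$ with $\sca{x,e_n}=\xi_n$ for all $n$.
\end{lemma}

\begin{proof}
For the first assertion it suffices, by symmetry, to sum over $n>0$. Off the
arcs $I_k$, $k>0$, we have $|u_+(z)|\le|z-\zeta_n|\le2|z-a_n|$, so
$|r_n|\le2\gamma_n$ there. If $k>0$ and $i=\min\{k,n\}$, then \eqref{dist} gives
$\|r_n1_{I_k}\|_2\le2\gamma_n\gamma_k/t_i$. Only the arcs with $|k-n|\ge3$
contribute to $r_n'$. Hence
\[
 \sum_{n>0}\|r_n'\|_2
 \le2\sum_{n>0}\gamma_n+2\sum_{i\ge1}w_i\sum_{j\ge i+3}
 \frac{\gamma_j}{\gamma_{i+1}}
 \le2+2\sum_{i\ge1}4^i16^{-i}<\infty .
\]
For distinct even indices $n,l$ we have
\[
 |\sca{e_n,e_l}|\le\frac{2(t_nt_l)^{5/2}}{|a_n-a_l|}\le4t_n^2t_l^2 .
\]
These bounds have sum less than $1$. So the Gram matrix of $(e_n)$ is bounded
and invertible on $\ell^2$, which gives the second assertion.
\end{proof}

For $f\in H^\infty$ and $n=n(j)$, consider the operator
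\[
 \Gamma_j(f)=\big((f-f(a_n))q_j\big)\otimes e_n:H^2\to L^2 .
\]
From \eqref{q} we obtain
\begin{equation}\label{Gamma}
 \|\Gamma_j(f)\|\le\min\{4w_j\|f\|_\infty,\ \gamma_j\|f'\|_\infty\}.
\end{equation}

\begin{definition}
Fix $\eta>0$. A function $f\in H^\infty$ is \emph{admissible} if
$\sum_j\|\Gamma_j(f)\|<\infty$. For such an $f$ we define an operator on $H^2$ by
\[
 \pi(f)=M_f+\eta\sum_n\big((f-f(a_n))r_n\big)\otimes e_n .
\]
\end{definition}

By \eqref{split} and lemma \ref{basic} the series converges absolutely in norm,
and
\begin{equation}\label{norm}
 \|\pi(f)\|\le(1+2\eta C_1)\|f\|_\infty+\eta\sum_j\|\Gamma_j(f)\| .
\end{equation}
Every function with bounded derivative is admissible, by \eqref{Gamma}. Our
operator is
\[
 T=\pi(z)=S+\eta K,\qquad K=u_+\otimes v_++u_-\otimes v_-,
\]
where $v_\pm=\sum_{\pm n>0}\gamma_ne_n$. The operator $K$ has rank two and does
not depend on $\eta$. It vanishes on $\theta H^2$, and its range lies in
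$\theta H^2$.

\begin{lemma}\label{decomp}
For $x\in H^2$ and $y\in L^2$ there is an $h\in L^1$ such that, for every
admissible $f$,
\[
 \sca{\pi(f)x,y}=\int fh\,dm+\eta\sum_j\sca{\Gamma_j(f)x,y}.
\]
\end{lemma}

\begin{proof}
Put $h_n=\sca{x,e_n}r_n'\overline y$, so that $\sum_n\|h_n\|_1<\infty$ by lemma
\ref{basic}. Let $P_n$ be the Poisson kernel of the point $a_n$. In view of
\eqref{split}, we may take
$h=x\overline y+\eta\sum_n\big(h_n-P_n\int h_n\,dm\big)$.
\end{proof}

\begin{proposition}\label{XY}
There are injective operators $X,Y$ on $H^2$ with dense range, such that
$XY=(I-S)^2$ and
\[
 X\pi(f)=M_fX,\qquad \pi(f)Y=YM_f
\]
for every admissible $f$. Consequently $\pi(p)=p(T)$ for every polynomial $p$.
If $f$ is analytic in a neighbourhood of $\overline\bbD$ and $p_l$ are its Taylor
polynomials, then $p_l(T)\to\pi(f)$ in norm.
\end{proposition}

\begin{proof}
Write $\xi_n=\sca{x,e_n}$ and define
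\begin{align*}
 Xx&=(1-z)x+\eta\sum_n\xi_n(1-z)r_n,\\
 Yx&=(1-z)x-\eta\sum_n\xi_n(1-a_n)r_n .
\end{align*}
Since $|1-z|\le2t_j$ on $D_j\cup D_{j'}$, both $(1-z)q_j$ and $(1-a_{n(j)})q_j$
have norm at most $4w_jt_j\le4\gamma_j$. Together with lemma \ref{basic}, this
shows that both series converge absolutely and that $X,Y$ are bounded.

All the functions $r_n$ belong to $\theta H^2$. Therefore
\[
 \sca{Xx,e_n}=\sca{Yx,e_n}=(1-a_n)\xi_n,\qquad
 \sca{\pi(f)x,e_n}=f(a_n)\xi_n .
\]
Substituting, we find
\begin{align*}
 X\pi(f)x&=(1-z)fx+\eta\sum_n\xi_n(1-z)fr_n=fXx,\\
 \pi(f)Yx&=(1-z)fx-\eta\sum_n\xi_nf(a_n)(1-a_n)r_n=Y(fx),
\end{align*}
and also $XYx=(1-z)^2x$. The last identity shows that $Y$ is injective and that
$X$ has dense range. If $Xx=0$, then all $\xi_n$ vanish, so $(1-z)x=0$ and $x=0$.
On $\theta H^2$ the operator $Y$ is multiplication by $1-z$, so the closure of
its range contains $\theta H^2$. As $Yx-(1-z)x\in\theta H^2$ for every $x$, this
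closure also contains the dense subspace $(1-z)H^2$.

Now $XT=SX$, so $Xp(T)=M_pX=X\pi(p)$ and hence $p(T)=\pi(p)$. The final
assertion follows from \eqref{Gamma} and \eqref{norm}, applied to $f-p_l$.
\end{proof}

\begin{theorem}\label{close}
The operator $T$ is quasisimilar to $S$, its spectrum is $\overline\bbD$, and
$T^*\in B_1(\bbD)$. If $\eta$ is small enough, then
$\|p(T)\|\le\rho_d\|p\|_\infty$ for every $d\ge1$ and every polynomial $p$ of
degree at most $d$.
\end{theorem}

\begin{proof}
The quasisimilarity is contained in proposition \ref{XY}. For $|\lambda|>1$ the
operator $(S-\lambda)^{-1}K$ has square zero, so $T-\lambda$ is invertible. For
$|\lambda|<1$ the operator $T-\lambda$ is Fredholm of index $-1$, and it is
injective because $X(T-\lambda)=(S-\lambda)X$. Thus $(T-\lambda)^*$ is onto and
its kernel is spanned by $X^*(1-\overline\lambda z)^{-1}$. These vectors span a
dense subspace, since $X^*$ has dense range.

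Let $p$ have degree at most $d$ and $\|p\|_\infty=1$. Then $\|p'\|_\infty\le d$
by Bernstein's inequality. If $d\ge d_{|j|}$ we have $w_j\le2^{-|j|}\rho_d$, and
otherwise $\gamma_jd\le2^{-|j|}$. So \eqref{Gamma} gives
$\sum_j\|\Gamma_j(p)\|\le8\rho_d$, and by \eqref{norm}
\[
 \|p(T)\|\le1+\eta(2C_1+8)\rho_d .
\]
Since $\inf_d\rho_d>1$, for small $\eta$ this is at most $\rho_d$ for all $d$.
\end{proof}

\section{Failure of reflexivity}

We look for a bounded analytic function whose limits along the sets $D_j$, as
$j\to+\infty$ and as $j\to-\infty$, differ by $1$. For $i\ge1$ let
\[
 g_i(z)=\frac{t_i^3}{t_i^3+1-\overline{\zeta_i}z}.
\]
On $\overline\bbD$ we have $|g_i|\le\min\{1,t_i^3/|z-\zeta_i|\}$ and
$|1-g_i|\le|z-\zeta_i|/t_i^3$. In particular,
\begin{equation}\label{peak}
 |g_i-1|\le t_i^2\ \text{ on }D_i,\qquad
 |g_i|\le2t_i^2\ \text{ on }D_j\quad(j\ne i).
\end{equation}
The discs $|z-\zeta_i|<t_i/4$ are disjoint, and $|g_i|\le4t_i^2$ outside the
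$i$-th one. Hence $\sum_i|g_i|$ is bounded on $\overline\bbD$. We set
\[
 \varphi_N=\sum_{i=1}^Ng_i,\qquad \varphi=\sum_{i=1}^\infty g_i\in H^\infty ,
\]
so that $\varphi_N\to\varphi$ boundedly and pointwise on $\overline\bbD$.

Let $Z_j=(-1)^{j+1}q_j\otimes e_{n(j)}$. The sign is chosen so that the formula
for $\Gamma_j(f)$, applied to a function equal to $c$ on $D_j$ and to $c'$ on
$D_{j'}$, gives $(c-c')Z_j$.

\begin{lemma}\label{flux}
The function $\varphi$ is admissible. The operator $A=\pi(\varphi)$ satisfies
\[
 \sca{Ax,y}=\lim_{N\to\infty}
 \big(\sca{\pi(\varphi_N)x,y}-\eta\sca{Z_Nx,y}\big)\qquad(x,y\in H^2).
\]
\end{lemma}

\begin{proof}
For $i\ge1$ and $j\ne0$, define $E_{ij}$ by
\[
 \Gamma_j(g_i)=(\delta_{ij}-\delta_{ij'})Z_j+E_{ij}.
\]
We claim that $\|E_{ij}\|\le6\gamma_jt_i$. Let $n=n(j)$ and $z\in I_{k(j)}$. If
$i\notin\{j,j'\}$, then by \eqref{peak}
\[
 \left|\frac{g_i(z)-g_i(a_n)}{z-a_n}\right|
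 =\frac{|g_i(z)g_i(a_n)|}{t_i^3}\le4t_i .
\]
If $i\in\{j,j'\}$, then replacing $g_i$ by the characteristic function of $D_i$
changes $g_i(z)-g_i(a_n)$ by at most $3t_i^2$. Since $|z-a_n|\ge t_i/2$, it
changes the difference quotient by at most $6t_i$. In both cases the claim
follows from \eqref{q} and the inequality $w_jt_j\le\gamma_j$.

Thus $\sum_{i,j}\|E_{ij}\|<\infty$. The indices $j$ and $j'$ have the same sign,
so $\sum_{i\ge1}(\delta_{ij}-\delta_{ij'})=0$. By bounded convergence,
$\Gamma_j(\varphi)=\sum_iE_{ij}$, and so $\varphi$ is admissible. On the other
hand,
\[
 \sum_j\Gamma_j(\varphi_N)=Z_N+\sum_{i=1}^N\sum_jE_{ij}.
\]
Hence $\sum_j\Gamma_j(\varphi_N)-Z_N\to\sum_j\Gamma_j(\varphi)$ in norm. Now
apply lemma \ref{decomp}, noting that $\int\varphi_Nh\,dm\to\int\varphi h\,dm$.
\end{proof}

\begin{proposition}\label{inref}
Let $x,y\in H^2$ and $h\in L^1$, and suppose that $\sca{p(T)x,y}=\int ph\,dm$ for
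every polynomial $p$. Then $\sca{Ax,y}=\int\varphi h\,dm$. In particular,
$A\in\AlgLat T$.
\end{proposition}

\begin{proof}
By proposition \ref{XY}, we have $\sca{\pi(\varphi_N)x,y}=\int\varphi_Nh\,dm$ for
every $N$. So lemma \ref{flux} shows that
\[
 \ell=\lim_{j\to+\infty}\sca{Z_jx,y}
\]
exists, and that $\eta\ell=\int\varphi h\,dm-\sca{Ax,y}$. We must prove that
$\ell=0$.

Define a bounded sequence $(\xi_j)_{j\ge1}$ by $\xi_n=\sca{x,e_n}$ at the even
indices and $\xi_k=\sca{e_k,y}$ at the odd ones. For $j\ge1$, $n=n(j)$ and
$k=k(j)$, put
\[
 c_j=(-1)^{j+1}\frac{w_jt_j}{\zeta_k-a_n}.
\]
By \eqref{dist} we have $w_j/2\le|c_j|\le2w_j$, and
\[
 \left|\frac1{z-a_n}-\frac1{\zeta_k-a_n}\right|\le\frac{4t_k^5}{t_j^2}\le4t_j^3
 \qquad(z\in I_k).
\]
Therefore $\|Z_j-c_j\,e_k\otimes e_n\|\to0$, and so
\[
 c_j\xi_j\xi_{j+1}\to\ell .
\]
Suppose that $\ell\ne0$. Then $\xi_j\ne0$ for large $j$. Dividing two consecutive
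terms, we get for large even $j$
\[
 \frac{|\xi_{j+2}|}{|\xi_j|}\ge\frac{|c_j|}{2|c_{j+1}|}
 \ge\frac{w_j}{8w_{j+1}}=2^{j-4}.
\]
This contradicts the boundedness of $(\xi_j)$. The last assertion is the case
$h=0$.
\end{proof}

The contradiction arose because consecutive links share a coordinate. With
several pairs of vectors at our disposal, we can treat the links separately.

\begin{proposition}\label{notin}
The operator $A$ does not belong to $\W(T)$.
\end{proposition}

\begin{proof}
For $f\in H^\infty$, let $\lambda_n(f)=f(a_n)$ and let $\lambda_k(f)$ be the mean
of $f$ over $I_k$. Each of these functionals is integration against an $L^1$
function.

For $s=0,1,2$, let $J_s=\{j:|j|\equiv s \pmod 3\}$. The links indexed by $J_s$
are pairwise disjoint. Every other link has a member which lies in none of them,
namely the one whose modulus is congruent to $s+2$. Since $\sum1/w_j<\infty$,
lemma \ref{basic} gives an $x_s\in H^2$ such that
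\[
 \sca{x_s,e_{n(j)}}=w_j^{-1/2}\qquad(j\in J_s),
\]
and $\sca{x_s,e_n}=0$ for all other $n$. On the arc $I_{k(j)}$, $j\in J_s$, define
$y_s$ by the equation
\[
 w_j^{-1/2}q_j\,\overline{y_s}=\frac{(-1)^{j+1}\sgn j}{m(I_{k(j)})},
\]
and let $y_s=0$ off these arcs. As $|q_j|\ge\frac12w_jm(I_{k(j)})^{-1/2}$ on
$I_{k(j)}$, the restriction of $y_s$ to this arc has norm at most $2w_j^{-1/2}$.
Hence $y_s\in L^2$. By construction,
\[
 \sca{\Gamma_j(f)x_s,y_s}=
 \begin{cases}
  (\sgn j)\big(\lambda_j(f)-\lambda_{j'}(f)\big),&j\in J_s,\\
  0,&j\notin J_s.
 \end{cases}
\]
We apply lemma \ref{decomp} to the three pairs and add. The resulting series
telescopes, and its initial terms $\lambda_{\pm1}(f)$ can be absorbed in the
integral. So there is an $h\in L^1$ such that, for every admissible $f$,
\[
 \sum_{s=0}^2\sca{\pi(f)x_s,y_s}
 =\int fh\,dm-\eta\lim_{j\to+\infty}\big(\lambda_j(f)-\lambda_{-j}(f)\big).
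\]
Let $x_3$ be $\theta$ times an outer function of modulus $(1+|h|)^{1/2}$, and let
$y_3=\overline{h/x_3}\in L^2$. Then $\pi(f)x_3=fx_3$, so
$\sca{\pi(f)x_3,y_3}=\int fh\,dm$. For an operator $R$ on $H^2$ put
\[
 \omega(R)=\sca{Rx_3,y_3}-\sum_{s=0}^2\sca{Rx_s,y_s}.
\]
Each $y_s$ may be replaced here by its projection onto $H^2$, so $\omega$ is
continuous in the weak operator topology. For admissible $f$ we have
\[
 \omega(\pi(f))=\eta\lim_{j\to+\infty}\big(\lambda_j(f)-\lambda_{-j}(f)\big).
\]
For a polynomial $p$ this equals $\eta(p(1)-p(1))=0$. Hence $\omega$ vanishes on
$\W(T)$. However, \eqref{peak} and dominated convergence for series show that, as
$j\to+\infty$,
\[
 \lambda_j(\varphi)\to1+\sum_{i\ge1}g_i(1),\qquad
 \lambda_{-j}(\varphi)\to\sum_{i\ge1}g_i(1).
\]
Thus $\omega(A)=\eta\ne0$.
\end{proof}

Theorem \ref{close} and the last two propositions give our main result.

\begin{theorem}\label{main}
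Let $\varepsilon>0$, and let $\rho_d>1$ tend to infinity. There is a
non-reflexive operator $T$ on $H^2$ with the following properties.
\begin{enumerate}
\item $T-S$ has rank two and $\|T-S\|<\varepsilon$.
\item $T$ is quasisimilar to $S$, $\sigma(T)=\overline\bbD$ and
 $T^*\in B_1(\bbD)$.
\item $\|p(T)\|\le\rho_d\|p\|_\infty$ for every $d\geq 1$ and every polynomial
 $p$ of degree at most $d$. \qed
\end{enumerate}
\end{theorem}

\begin{applications}
\textbf{A.} (\emph{Spaces of analytic functions}) Let $\cH$ be the space of the
functions $(1-z)^{-2}Xx$, $x\in H^2$, where such a function is given the norm of
$x$. The vector $Yf$ corresponds to the function $f$. Hence
\[
 H^2\subseteq\cH\subseteq(1-z)^{-2}H^2
\]
with continuous inclusions, and the polynomials are dense in $\cH$. The operator
$M_z$ on $\cH$ is unitarily equivalent to $T$, so it has spectrum
$\overline\bbD$ and is not reflexive. Since $XA=M_\varphi X$, the function
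$\varphi$ is a multiplier of $\cH$. It preserves every closed shift invariant
subspace, but $M_\varphi$ is not the weak operator limit of any net of
polynomials in $M_z$.
\medskip

\textbf{B.} (\emph{Cowen--Douglas classes}) For every bounded domain $\Omega$ and
every $N\ge1$, the class $B_N(\Omega)$ contains a non-reflexive operator. Indeed,
let $V$ be the sum of $N-1$ copies of $S$. Each functional
$f\mapsto\sca{f(V)x,y}$ on $H^\infty$ is given by an $L^1$ function, so
proposition \ref{inref} shows that $A\oplus\varphi(V)\in\AlgLat(T\oplus V)$. By
proposition \ref{notin}, this operator is not in $\W(T\oplus V)$. If
$\Omega\subseteq c\,\bbD$ with $c>0$, then $c(T\oplus V)^*$ is the required
member of $B_N(\Omega)$.
\medskip

\textbf{C.} (\emph{The bicommutant}) As $T^*\in B_1(\bbD)$, the commutant of $T$
consists of the multipliers of $\cH$ and is abelian. Thus $A\in\{T\}''$, and
$\W(T)$ is properly contained in $\{T\}''\cap\AlgLat T$. The first operators for
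which $\W(T)\neq\{T\}'\cap\AlgLat T$ were constructed by Wogen \cite{Wog87}.
\end{applications}

\begin{remark}
We do not know whether a non-reflexive operator as in part (2) of theorem
\ref{main} can be a rank one perturbation of $S$, or whether it can be power
bounded.
\end{remark}

\section{The expansive case}

From now on $T$ denotes an operator on a Hilbert space $\cH$ which is
\emph{expansive}, i.e. $T^*T\ge I$, and \emph{analytic}, i.e.
$\bigcap_nT^n\cH=\{0\}$. We also assume that $\dim\ker T^*=1$ and that $T^*T-I$
has finite rank. The last two conditions hold automatically for an expansive
finite rank perturbation of $S$.

We use the model of Shimorin \cite{Shim01}. Let $e$ be a unit vector in
$\ker T^*$ and let $L=(T^*T)^{-1}T^*$. The map
$x\mapsto\sum_{n\ge0}\sca{L^nx,e}z^n$ identifies $\cH$ with a space of analytic
functions on $\bbD$. Then $T$ becomes $M_z$, the contraction $L$ becomes the
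backward shift, and $e$ becomes the function $1$, which reproduces the value at
$0$. The operator $I-LL^*=I-(T^*T)^{-1}$ has finite rank.

We need the following results of Aleman and Malman \cite{AM19} on such spaces.
By \cite[proposition 2.1]{AM19}, the reproducing kernel has the form
$(1-\mathbf b(z)\mathbf b(w)^*)/(1-z\overline w)$, for a contractive analytic row
$\mathbf b$ of some finite length $N$. They also prove that a space with such a
kernel is invariant under $M_z$ if and only if $\log(1-|\mathbf b|^2)\in L^1$.
Since $\det(I-\mathbf b^*\mathbf b)=1-|\mathbf b|^2$, the Wiener--Masani theorem
\cite{WM57} gives a bounded outer $N\times N$ matrix function $\mathbf a$ with
$\mathbf a^*\mathbf a=I-\mathbf b^*\mathbf b$ on $\bbT$. Its determinant $\alpha$
is outer. Then \cite[theorem 2.2]{AM19} says that $\cH\subseteq H^2$, and that
for each $f\in\cH$ there is a unique $f^+\in H^2(\bbC^N)$ with
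$\mathbf b^*f-\mathbf a^*f^+\perp H^2(\bbC^N)$. Moreover,
\begin{equation}\label{model}
 \|f\|_\cH^2=\|f\|_2^2+\|f^+\|_2^2 .
\end{equation}

Let $\Psi=\mathbf b\adj\mathbf a$, where $\adj\mathbf a$ is the adjugate matrix.
Multiplying the orthogonality relation by $(\adj\mathbf a)^*$, we see that
\[
 F_f=\Psi^*f-\overline\alpha f^+\perp H^2(\bbC^N).
\]
The map $f\mapsto F_f$ is bounded from $\cH$ to $L^2(\bbC^N)$. For a multiplier
$\psi$ of $\cH$, define
\[
 R_\psi:\cH\to H^2(\bbC^N),\qquad R_\psi f=(\psi f)^+-\psi f^+ .
\]
For $N=1$ this corresponds to the product of Hankel operators in the description
of the multipliers by Lotto and Sarason \cite{LS93}. Since
$\|\psi\|_\infty\le\|M_\psi\|$, formula \eqref{model} gives
\begin{equation}\label{equiv}
 \|M_\psi\|\le\|\psi\|_\infty+\|R_\psi\|,\qquad\|R_\psi\|\le2\|M_\psi\| .
\end{equation}
Also $\overline\alpha R_\psi f=\psi F_f-F_{\psi f}$, and therefore
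\begin{equation}\label{hankel}
 \sca{R_\psi f,\alpha g}=\sca{\psi F_f,g}\qquad(g\in H^2(\bbC^N)).
\end{equation}
If $p$ is a polynomial of degree $d$, then \eqref{hankel} shows that the range of
$R_p$ is orthogonal to $\alpha z^dH^2(\bbC^N)$. As $\alpha$ is outer,
\emph{$R_p$ has finite rank}.

Let $c_0\ge1$ be a constant for Kolmogorov's inequality. Thus the boundary values
of the Cauchy transform $\kappa$ of a measure $\nu$ on $\bbT$ satisfy
$m\{|\kappa|>t\}\le c_0\|\nu\|/t$, and $\kappa\in H^{1/2}$ (see \cite{CMR06}). We
write $\nu=\nu_a+\nu_s$ for the Lebesgue decomposition. The second half of the
next proof follows Aleksandrov's argument for the $A$-integral
\cite{Ale81,CMR06}.

\begin{lemma}\label{weak}
Let $\tau$ be a w*-continuous functional on the bounded operators from $\cH$ to
$H^2(\bbC^N)$. Suppose that $\tau(R_p)=\int p\,d\nu$ for all polynomials $p$,
where $\nu$ is a complex measure on $\bbT$. Then, for every multiplier $\psi$,
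\[
 \Big|\tau(R_\psi)-\int\psi\,d\nu_a\Big|\le6c_0\|\nu_s\|\,\|\psi\|_\infty .
\]
\end{lemma}

\begin{proof}
Write $\tau(R)=\sum_i\sca{Rf_i,g_i}$ with $\sum_i\|f_i\|\|g_i\|<\infty$. For
$h\in H^\infty$ put $\tau_h(R)=\sum_i\sca{Rf_i,hg_i}$. For fixed $R$, this is
continuous in $h$ under bounded convergence in measure. By \eqref{hankel},
\begin{equation}\label{G}
 \tau_{\alpha h}(R_\psi)=\int\psi\,\overline{hG}\,dm,\qquad\text{where }\
 G=\sum_iF_{f_i}^{\,*}g_i\in H^1 .
\end{equation}
Consider the Cauchy transform
\[
 \kappa(w)=\int\frac{d\overline\nu(\zeta)}{1-w\overline\zeta}.
\]

We first show that $G=\alpha\kappa$. For $|w|<1/\|T\|$, the function
$\psi_w=(1-\overline wz)^{-1}$ is a limit of polynomials in the multiplier norm,
so $\tau(R_{\psi_w})=\overline{\kappa(w)}$. By \eqref{hankel} and Cauchy's
formula, the range of $R_{\psi_w}$ is orthogonal to $\alpha(z-w)H^2(\bbC^N)$,
hence to $(z-w)H^2(\bbC^N)$. The latter space contains $(\alpha-\alpha(w))g_i$.
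Thus
\[
 \overline{G(w)}=\tau_\alpha(R_{\psi_w})=\overline{\alpha(w)}\,\tau(R_{\psi_w})
 =\overline{\alpha(w)\kappa(w)},
\]
and $G=\alpha\kappa$ on $\bbD$ by analyticity.

Let $\beta_l$ be the outer function with modulus $\min\{1,l|\alpha|\}$ and
$\beta_l(0)>0$. Then $\beta_l/\alpha\in H^\infty$, and $\beta_l\to1$ in $L^2$
since $\beta_l(0)\to1$. We apply \eqref{G} to $h\beta_l/\alpha$ and let
$l\to\infty$. This yields
\begin{equation}\label{kappa}
 \tau_h(R_\psi)=\int\psi\,\overline{h\kappa}\,dm
 \qquad(h\in H^\infty,\ h\kappa\in L^1).
\end{equation}

Now fix $s>c_0\|\nu_s\|$. Choose a trigonometric polynomial $q$ with
$c_0\|\nu-q\,m\|<s$. The Cauchy transform of $\overline q\,m$ is bounded, so
Kolmogorov's inequality gives $m\{|\kappa|>t\}\le s/t$ for all large $t$. Let
$h_t$ be the outer function with modulus $\min\{1,t/|\kappa|\}$ and $h_t(0)>0$.
For large $t$ we have
\begin{align*}
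 \|1-h_t\|_2^2&\le2(1-h_t(0))\le2\int\log^+\frac{|\kappa|}{t}\,dm\le\frac{2s}t,\\
 \|h_t\kappa\|_2^2&=\int_0^t2u\,m\{|\kappa|>u\}\,du\le2st+O(1).
\end{align*}
In particular, $h_t\to1$ in measure. We split the circle according to whether
$|\kappa|\le t$ or $|\kappa|>t$, and obtain
\begin{equation}\label{error}
\begin{split}
 \int|\overline{h_t}-h_t|\,|\kappa|\,dm
 &\le2\|1-h_t\|_2\|h_t\kappa\|_2+2t\,m\{|\kappa|>t\}\\
 &\le6s+o(1).
\end{split}
\end{equation}

The Poisson integral of $\nu$ is $\overline\kappa+\kappa_1$, where
$\kappa_1(w)=\sum_{n\ge1}\widehat\nu(n)w^n\in H^{1/2}$. By Fatou's theorem,
$\overline\kappa+\kappa_1=d\nu_a/dm$ almost everywhere on $\bbT$. So $h_t\kappa_1$
has integrable boundary values. It therefore belongs to $H^1$, and it vanishes at
$0$. Hence
\[
 \int\psi h_t\overline\kappa\,dm=\int\psi h_t\,d\nu_a\to\int\psi\,d\nu_a .
\]
On the other hand, $\int\psi\,\overline{h_t\kappa}\,dm\to\tau(R_\psi)$ by
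\eqref{kappa}. By \eqref{error}, the two limits differ by at most
$6s\|\psi\|_\infty$. It remains to let $s$ decrease to $c_0\|\nu_s\|$.
\end{proof}

\begin{theorem}\label{expansive}
Let $T$ be an analytic expansive operator such that $\dim\ker T^*=1$ and $T^*T-I$
has finite rank. Then
\[
 \AlgLat T=\{T\}'=\W(T).
\]
Moreover, every $Q\in\{T\}'$ is the strong limit of a sequence of polynomials
$p_l(T)$ with $\|p_l(T)\|\le C\|Q\|$, where $C=6c_0+2$ is an absolute constant.
\end{theorem}

\begin{proof}
For $w$ near $0$, the space $\ker(T-w)^*$ is spanned by the reproducing kernel at
$w$. If $Q$ belongs to $\AlgLat T$ or to $\{T\}'$, then these kernels are
eigenvectors of $Q^*$. So $Qf=(Q1)f$ near $0$, and hence on $\bbD$. It is
therefore enough to prove the last assertion for $Q=M_\psi$, where
$\|M_\psi\|\le1$.

The set $\{M_p:\|M_p\|\le C\}$, with $p$ a polynomial, is bounded and absolutely
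convex. Its weak and strong closures agree, and the strong topology is metrizable
on them since $\cH$ is separable. By the Hahn--Banach theorem, it suffices to show
that $|\omega(M_\psi)|\le C$ for every weak operator continuous functional
$\omega$ such that $|\omega(M_p)|\le\|M_p\|$ for all polynomials $p$.

By \eqref{model}, there are $v\in L^1$ and a w*-continuous functional $\tau_1$
such that
\[
 \omega(M_\chi)=\int\chi v\,dm+\tau_1(R_\chi)
\]
for every multiplier $\chi$. By \eqref{equiv} we have
$|\omega(M_p)|\le\|p\|_\infty+\|R_p\|$, and $R_p$ is compact. So we may extend the
functional $(p,R_p)\mapsto\omega(M_p)$ contractively to the $\ell^1$-sum of
$C(\bbT)$ and the compact operators. This gives a measure $\mu$ and a
w*-continuous functional $\tau_2$, both of norm at most $1$, with
\[
 \omega(M_p)=\int p\,d\mu+\tau_2(R_p).
\]
Lemma \ref{weak} applies to $\tau=\tau_1-\tau_2$ and $\nu=\mu-v\,m$. It shows that
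\[
 \Big|\omega(M_\psi)-\tau_2(R_\psi)-\int\psi\,d\mu_a\Big|\le6c_0\|\mu_s\| .
\]
As $\|R_\psi\|\le2$, we conclude that
$|\omega(M_\psi)|\le2+\|\mu_a\|+6c_0\|\mu_s\|\le C$.
\end{proof}

If $b$ is a non-extreme point of the unit ball of $H^\infty$, then the shift on
$\cH(b)$ satisfies the hypotheses of the theorem, with $T^*T-I$ of rank at most
one (see \cite[chapter IV]{Sar94}).

\begin{corollary}
The shift on a non-extreme de Branges--Rovnyak space is reflexive. For every
multiplier $\psi$ of the space there are polynomials $p_l$ such that
$M_{p_l}\to M_\psi$ strongly and $\|M_{p_l}\|\le C\|M_\psi\|$. \qed
\end{corollary}

\begin{remark}
Neither the positivity nor the finite rank of $T^*T-I$ can be omitted from
theorem \ref{expansive}. The operator of theorem \ref{main} satisfies every
hypothesis except expansivity. It is bounded below, so a large scalar multiple of
it satisfies every hypothesis except the finite rank condition.
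\end{remark}

\begin{thebibliography}{99}

\bibitem{Ale81} A. B. Aleksandrov, \emph{On the $A$-integrability of boundary
values of harmonic functions}, Mat. Zametki 30 (1981), 59--72.

\bibitem{AM19} A. Aleman and B. Malman, \emph{Hilbert spaces of analytic
functions with a contractive backward shift}, J. Funct. Anal. 277 (2019),
157--199; arXiv:1805.11842.

\bibitem{ALL91} S. Argyros, M. Lambrou and W. E. Longstaff, \emph{Atomic Boolean
subspace lattices and applications to the theory of bases}, Mem. Amer. Math. Soc.
91 (1991), no. 445.

\bibitem{CMR06} J. A. Cima, A. L. Matheson and W. T. Ross, \emph{The Cauchy
Transform}, Amer. Math. Soc., Providence, RI, 2006.

\bibitem{CD78} M. J. Cowen and R. G. Douglas, \emph{Complex geometry and operator
theory}, Acta Math. 141 (1978), 187--261.

\bibitem{EFKMR16} O. El-Fallah, E. Fricain, K. Kellay, J. Mashreghi and
T. Ransford, \emph{Constructive approximation in de Branges--Rovnyak spaces},
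Constr. Approx. 44 (2016), 269--281.

\bibitem{Gam18} M. F. Gamal', \emph{On polynomially bounded operators with
shift-type invariant subspaces}, arXiv:1805.11052.

\bibitem{KLP93} A. Katavolos, M. S. Lambrou and M. Papadakis, \emph{On some
algebras diagonalized by $M$-bases of $\ell^2$}, Integral Equations Operator
Theory 17 (1993), 68--94.

\bibitem{LW90} D. R. Larson and W. R. Wogen, \emph{Reflexivity properties of
$T\oplus0$}, J. Funct. Anal. 92 (1990), 448--467.

\bibitem{LS93} B. A. Lotto and D. Sarason, \emph{Multipliers of de
Branges--Rovnyak spaces}, Indiana Univ. Math. J. 42 (1993), 907--920.

\bibitem{PP18} S. Podder and D. K. Pradhan, \emph{The reflexivity of
hyperexpansions and their Cauchy dual operators}, arXiv:1810.05605.

\bibitem{Pys19} A. Pyshkin, \emph{On $k$ point density problem for band-diagonal
$M$-bases}, arXiv:1906.00293.

\bibitem{RS92} S. Richter and C. Sundberg, \emph{Multipliers and invariant
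subspaces in the Dirichlet space}, J. Operator Theory 28 (1992), 167--186.

\bibitem{Sar66} D. Sarason, \emph{Invariant subspaces and unstarred operator
algebras}, Pacific J. Math. 17 (1966), 511--517.

\bibitem{Sar94} D. Sarason, \emph{Sub-Hardy Hilbert Spaces in the Unit Disk},
Wiley, New York, 1994.

\bibitem{SHY95} K. Seddighi, K. Hedayatiyan and B. Yousefi, \emph{Operators
acting on certain Banach spaces of analytic functions}, Internat. J. Math. Math.
Sci. 18 (1995), 107--110.

\bibitem{SY92} K. Seddighi and B. Yousefi, \emph{On the reflexivity of operators
on function spaces}, Proc. Amer. Math. Soc. 116 (1992), 45--52.

\bibitem{Shi74} A. L. Shields, \emph{Weighted shift operators and analytic
function theory}, in: Topics in Operator Theory, Math. Surveys 13, Amer. Math.
Soc., Providence, RI, 1974, 49--128.

\bibitem{Shim01} S. Shimorin, \emph{Wold-type decompositions and wandering
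subspaces for operators close to isometries}, J. Reine Angew. Math. 531 (2001),
147--189.

\bibitem{Tak87} K. Takahashi, \emph{The reflexivity of contractions with
nonreductive $*$-residual parts}, Michigan Math. J. 34 (1987), 153--159.

\bibitem{WM57} N. Wiener and P. Masani, \emph{The prediction theory of
multivariate stochastic processes, I}, Acta Math. 98 (1957), 111--150.

\bibitem{Wog87} W. R. Wogen, \emph{Some counterexamples in nonselfadjoint
algebras}, Ann. of Math. 126 (1987), 415--427.

\end{thebibliography}

\end{document}
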